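\documentclass{amsart}
\usepackage{amssymb,tikz}
\usetikzlibrary{decorations.markings}
\tikzset{dir/.style={postaction={decorate},
  decoration={markings,mark=at position .6 with {\arrow{stealth}}}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\widehat{\mathrm{Gr}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fwt}{fwt}
\DeclareMathOperator{\ewt}{ewt}

\title{Forks, Dual Knuth Moves, and Web Duality for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banaian, Catania, Gaetz, Moore, Musiker, and Wright showed that the $\SL_3$ and
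$\SL_4$ web bases on twelve boundary vertices are dual under the Fraser--Lam--Le
pairing, after a correction in one rotation orbit, and that this duality
transposes tableaux. Their proof is a computer-assisted examination of $32$
orbits of webs. We give a short proof which uses no computer and no list of
basis webs. It rests on one local move and on Euler's formula. We also derive
their higher dimer formula for the twist by a single substitution of edge weights.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two spaces of multilinear forms in $n=kr$ vectors: the
$\SL_k$-invariant forms on $\C^k$ and the $\SL_r$-invariant forms on $\C^r$. Each
is a graded piece of the coordinate ring of a Grassmannian, and each is spanned by
the invariants of planar graphs called \emph{webs}. Bases of webs, indexed by
rectangular standard Young tableaux, were found by Kuperberg \cite{Kup} for $\SL_3$
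and by Gaetz, Pechenik, Pfannerer, Striker, and Swanson \cite{GPPSS} for $\SL_4$.

Fraser, Lam, and Le \cite{FLL} used higher dimer covers to put these two spaces in
duality. They noticed in small cases that the dual of a basis web is the basis web
with the transposed tableau, and Fraser \cite{Fra} treated the case $k=2$. Banaian,
Catania, Gaetz, Moore, Musiker, and Wright \cite[Section 4]{BCG} then settled the
case $(k,r)=(3,4)$, where the same rule holds for $458$ of the $462$ basis webs and
the other four need one correction term. Their proof takes the $32$ dihedral orbits
one at a time. A SageMath computation discards many pairs of webs, a list of
thirteen local configurations discards more, and the rest are evaluated by skein
relations.

Our main result is a simpler proof of this duality, stated below as
Theorem~\ref{thm:main}. We show that a dual Knuth move on tableaux is realized on
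the $\SL_4$ side by antisymmetrizing two adjacent vectors
(Lemma~\ref{lem:exchange}). Because the pairing is equivariant, this lets us remove
two vertices from an $\SL_3$ web while controlling the number of basis elements
that pair nontrivially with it. Euler's formula shows that such steps reduce every
$\SL_3$ basis web with twelve legs to a product of four tripods. We use the
defining properties of the two bases and of the pairing, but no result of
\cite{BCG}.

The other principal theorem of \cite{BCG} expands the twist of any function on the
Grassmannian over higher dimer covers. It is deduced there from the Marsh--Scott
formula \cite{MS} by an induction and a bijection of labelings. In
Section~\ref{sec:twist} we replace both by one choice of edge weights.

Comparing bases by following descents along dual Knuth moves is the idea behind
Vogan's generalized $\tau$-invariant \cite{Vog}, which Housley, Russell, and
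Tymoczko \cite{HRT} brought to $\SL_3$ webs. The swap map of Enugandla and Gaetz
\cite{EG}, which reorders the boundary conditions of an $\SL_4$ basis web, is a
relative of our local move, although we do not use it. The Euler characteristic
count refines one of Kuperberg \cite{Kup}. That a common fork forces a pairing to
vanish was observed in \cite{BCG}, and we reprove it in one line.

\section{Preliminaries}

In this section we fix conventions, which agree with those of \cite{BCG}, and state
the results that we quote.

\subsection{Webs and their invariants}

An \emph{$\SL_r$ web} is a bipartite plane graph in a disk whose edge multiplicities
sum to $r$ at every internal vertex. The boundary vertices are black and are
numbered clockwise. Except in Section~\ref{sec:twist}, each meets a single edge of
multiplicity one, called a \emph{leg}. A \emph{labeling} assigns to each edge of
multiplicity $m$ an $m$-subset of $[r]$, so that the subsets at each internal vertex
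partition $[r]$. Let $a(w;W)$ be the number of labelings of $W$ whose legs spell the
word $w$.

For $r\in\{3,4\}$, let $\W_r$ be the space of $\SL_r$-invariant multilinear forms in
$v_1,\dots,v_{12}\in\C^r$. Put $e_w=(e_{w_1},\dots,e_{w_{12}})$, and let $\sign(w)$
be $-1$ raised to the number of inversions of $w$. The \emph{web invariant}
$\mathbf W\in\W_r$ of a web $W$ with twelve legs is given by
\begin{equation}\label{eq:inv}
\mathbf W(e_w)=\sign(w)\,a(w;W).
\end{equation}
Up to an overall sign, this is the tensor contraction depicted by $W$
\cite[Lemma 5.4]{FLL}. Rotating or reflecting $W$ permutes the arguments of
$\mathbf W$ and multiplies it by a sign independent of $W$. The \emph{word} $w(f)$
of a nonzero $f\in\W_r$ is the lexicographically least $w$ with $f(e_w)\ne0$. We
write $w(W)=w(\mathbf W)$ and $\sign(W)=\sign(w(W))$.

Positions are read cyclically. Let $s_i$ exchange $v_i$ and $v_{i+1}$, and put
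$\eps_i=1-s_i$. A form $f$ is \emph{skew at $i$} if $s_if=-f$. A web has a
\emph{fork at $i$} if legs $i$ and $i+1$ meet, and then its invariant is skew at
$i$. To form the web $H_iW$, join legs $i$ and $i+1$ of $W$ at a new black vertex,
and connect this by an edge of multiplicity $r-2$ to a new white vertex carrying
the new legs $i$ and $i+1$. By \eqref{eq:inv},
\begin{equation}\label{eq:H}
\text{the invariant of $H_iW$ is $\eps_i\mathbf W$.}
\end{equation}

\subsection{Web bases and lattice words}

We identify a standard Young tableau with its \emph{lattice word} $u$, in which
$u_i$ is the row containing $i$, and we write $u^t$ for the word of the transposed
tableau. An \emph{ascent} is a position $i$ with $u_i<u_{i+1}$. Transposition
exchanges ascents and non-ascents. It also reverses lexicographic order, because
the higher of two boxes addable to a shape lies further to the right.

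An $\SL_3$ web is \emph{non-elliptic} if all its edges have multiplicity one, every
component meets the boundary, and every internal face has at least six sides. A
\emph{tripod} is a component with one internal vertex.

\begin{theorem}[\cite{Kup,KK}; see \cite{HRT} for forks]\label{thm:sl3}
The invariants of the non-elliptic webs $X$ with twelve legs form a basis $\B$ of
$\W_3$. The map $X\mapsto w(X)$ is a bijection onto the standard tableaux with $3$
rows and $4$ columns, and $a(w(X);X)=1$. For $i<12$, the web $X$ has a fork at $i$
exactly when $i$ is an ascent of $w(X)$.
\end{theorem}

For $\SL_4$ we use the six-vertex form of webs \cite[Theorem 3.25]{GPPSS}, in which
edges are directed from black to white and double edges are contracted. A
\emph{configuration} is thus a directed plane graph with twelve inward legs, all of
whose components meet the boundary. Its internal vertices are $4$-valent, and each
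is a \emph{sink}, a \emph{source}, or \emph{transmitting} (two adjacent edges in and
two out). As tensors, sinks and sources are determinants, and a transmitting vertex
is the map $p\otimes q\mapsto p\otimes q-q\otimes p$. The operation $H_i$ attaches a
transmitting vertex.

A \emph{strand} goes straight across every vertex. Three pairwise crossing strands
bound a \emph{triangle}, which need not be a face. A \emph{square move} reverses the
four edges of a square face whose edges alternate in direction. A \emph{benzene
move} slides one side of a cyclically oriented triangular face across the opposite
corner.

\begin{theorem}[\cite{GPPSS}]\label{thm:sl4}
\leavevmode
\begin{enumerate}
\item A configuration is \emph{fully reduced} if and only if its strands are simple
arcs between boundary vertices, any two cross at most once, and every triangle is
cyclically oriented.
\item Both moves preserve full reducedness, and square moves preserve the invariant.
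\item Each move class of fully reduced configurations contains a \emph{basis web}
$W$, specified up to square moves. The map $W\mapsto w(W)$ is a bijection from the
classes onto the standard tableaux with $4$ rows and $3$ columns, and $a(w(W);W)=1$.
\item For $i<12$, some member of the class of $W$ has a fork at $i$ exactly when $i$
is an ascent of $w(W)$.
\end{enumerate}
\end{theorem}

Part (1) is Lemma 3.20 and Proposition 3.21 of \cite{GPPSS}, and may be taken as a
definition. For (2) see Section 7.1 there. Part (3) is Theorems A and B with the
accompanying unitriangularity theorem, and (4) is Lemma 5.42.

\subsection{The Fraser--Lam--Le pairing}

If $w\in[4]^{12}$ uses each letter three times, let $\Delta_w\in\W_3$ be the product
of the Pl\"ucker coordinates $\Delta_{\{i\,:\,w_i=j\}}$ for $j=1,\dots,4$. These
products span $\W_3$. The \emph{FLL pairing} $\W_4\times\W_3\to\C$ is bilinear and
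satisfies \cite[Eq.~5.16]{FLL}
\begin{equation}\label{eq:pair}
\langle f,\Delta_w\rangle=\sign(w)f(e_w).
\end{equation}
If $w_i=w_{i+1}$, then $s_i\Delta_w=-\Delta_w$. Otherwise
$s_i\Delta_w=\Delta_{s_iw}$ and $\sign(s_iw)=-\sign(w)$. Either way we recover the
equivariance \cite[Theorem 8.1]{FLL}
\begin{equation}\label{eq:equiv}
\langle s_if,s_ig\rangle=-\langle f,g\rangle.
\end{equation}
In particular,
\begin{equation}\label{eq:fork}
\langle f,g\rangle=0\quad\text{if $f$ and $g$ are both skew at $i$.}
\end{equation}

\section{Twists from higher dimer covers}\label{sec:twist}

In this section, which is independent of the next, $k$ and $n$ are arbitrary. Let
$\Gamma$ be a reduced top cell plabic graph of type $(k,n)$, and let $\Delta_\phi$ be
the Pl\"ucker coordinate labeling the face $\phi$, as in \cite{EMW}. For
$\lambda\in\mathbb N^n$ with $|\lambda|=kr$, let $\D_{r,\lambda}$ be the set of
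\emph{$r$-dimer covers}: multisets of edges covering each internal vertex $r$ times
and the boundary vertex $i$ exactly $\lambda_i$ times. Each such $D$ is an $\SL_r$
web, with an invariant $\mathbf D$ on $\bigotimes_i\bigwedge^{\lambda_i}\C^r$.

A choice $N$ of nonzero edge weights gives $D$ the weight $\ewt_N(D)$, the product
over its edges with multiplicity. It also gives a point $\widehat X(N)$ of the affine
cone $\Gr(k,n)$, whose coordinate $\Delta_I$ is the total weight of the $1$-dimer
covers with boundary set $I$. In this generality, the defining property of the FLL
pairing is \cite[Theorem 4.8 and Eq.~5.17]{FLL}
\begin{equation}\label{eq:FLL}
f(\widehat X(N))=\sum_{D\in\D_{r,\lambda}}\langle\mathbf D,f\rangle\ewt_N(D)
\qquad\text{for } f\in\C[\Gr(k,n)]_\lambda .
\end{equation}

The \emph{face weight} of an $r$-dimer cover is
$\fwt(D)=\prod_\phi\Delta_\phi^{\,rW_\phi-D_\phi-r}$. Here $W_\phi$ counts the white
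vertices of $\phi$, and $D_\phi$ counts the non-boundary edges of $\phi$ in $D$, with
multiplicity. The \emph{twist} $\tau$ is a ring endomorphism of $\C[\Gr(k,n)]$. The
Marsh--Scott formula \cite[Theorem 1.1]{MS}, in the conventions of
\cite[Theorem 3.4]{EMW}, says that $\tau(\Delta_I)$ is the sum of the face weights of
the $1$-dimer covers with boundary set $I$.

\begin{theorem}[{\cite[Section 3]{BCG}}]\label{thm:twist}
For $f\in\C[\Gr(k,n)]_\lambda$ with $|\lambda|=kr$, we have
\[\tau(f)=\sum_{D\in\D_{r,\lambda}}\langle\mathbf D,f\rangle\fwt(D).\]
\end{theorem}

\begin{proof}
It suffices to check this at a point $p$ where no $\Delta_\phi$ vanishes. Let $N$
give weight $1$ to each boundary edge, and weight
$(\Delta_\phi(p)\Delta_{\phi'}(p))^{-1}$ to a non-boundary edge between the faces
$\phi$ and $\phi'$. With $c=\prod_\phi\Delta_\phi(p)^{W_\phi-1}$, we have
$\fwt(D)(p)=c^r\ewt_N(D)$ for every $r$ and every $r$-dimer cover $D$. The
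Marsh--Scott formula becomes $\tau(\Delta_I)(p)=c\,\Delta_I(\widehat X(N))$. Since $f$
has degree $r$ in the $\Delta_I$, we get $\tau(f)(p)=c^rf(\widehat X(N))$. Now apply
\eqref{eq:FLL}.
\end{proof}

\section{Identifying web duals}

In this section we prove the duality theorem. We begin by describing its one
exceptional orbit.

Let $B$ be the configuration in Figure~\ref{fig:benzene}. We call its eight rotations
and reflections the \emph{benzene configurations}. For such a configuration $G$, let
$G^\circ$ be obtained by erasing the triangle and joining each leg that met it to the
adjacent sink. Thus $B^\circ$ consists of three sinks, with legs $\{2,3,4,5\}$,
$\{6,7,8,9\}$, and $\{10,11,12,1\}$. The benzene move turns $B$ into its mirror image
$\overline B$ in the axis through legs $4$ and $10$.

\begin{figure}[h]
\begin{tikzpicture}[scale=.9]
\draw[gray] (0,0) circle (2);
\foreach \i in {1,...,12}{
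  \coordinate (b\i) at ({90-30*\i}:2);
  \node at ({90-30*\i}:2.28) {\small\i};}
\coordinate (A) at (-30:1.3); \coordinate (B) at (-150:1.3);
\coordinate (C) at (90:1.3);
\coordinate (t1) at (0:.6); \coordinate (t2) at (-120:.6);
\coordinate (t3) at (120:.6);
\foreach \p/\q in {b3/A,b4/A,b5/A,b7/B,b8/B,b9/B,b11/C,b12/C,b1/C,
  b2/t1,b6/t2,b10/t3,t1/A,t2/B,t3/C,t1/t2,t2/t3,t3/t1}
  \draw[dir] (\p)--(\q);
\foreach \p in {A,B,C,t1,t2,t3} \fill (\p) circle (1.5pt);
\end{tikzpicture}
\caption{The configuration $B$. The corners of the oriented triangle carry legs
$2$, $6$, $10$, and lead to the sinks with legs $\{3,4,5\}$, $\{7,8,9\}$,
$\{11,12,1\}$, respectively.}\label{fig:benzene}
\end{figure}

For a non-elliptic web $X$ with twelve legs, let $W$ be the $\SL_4$ basis web with
$w(W)=w(X)^t$, and put
\[
X^*=\begin{cases}\mathbf W-\mathbf W^\circ&\text{if $W$ is a benzene configuration,}\\
\mathbf W&\text{otherwise.}\end{cases}
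\]
Let $\B^*$ be the set of these $462$ invariants. It is the basis drawn, orbit by
orbit, in Appendix A of \cite{BCG}, where the benzene orbit is number $16$.

\begin{theorem}[{\cite[Section 4]{BCG}}]\label{thm:main}
For non-elliptic webs $X$ and $Y$ with twelve legs,
\[
\langle X^*,\mathbf Y\rangle=\begin{cases}\sign(X)&X=Y,\\0&X\ne Y,\end{cases}
\]
and $w(X^*)=w(X)^t$. The benzene case occurs exactly when $X$ is one of the four
rotations of the web $\Delta_{1,2,3}\Delta_{5,6,7}\Delta_{9,10,11}\Delta_{4,8,12}$.
\end{theorem}

Lemmas~\ref{lem:triangle}--\ref{lem:diag} describe $\B^*$ and give the diagonal
entries. Lemmas~\ref{lem:exchange} and \ref{lem:transfer} supply the local move, and
Lemma~\ref{lem:euler} finds a place to apply it.

\begin{lemma}\label{lem:triangle}
A fully reduced configuration with a triangle is a benzene configuration.
\end{lemma}

\begin{proof}
Triangles are cyclically oriented, so their corners are transmitting. Fix one. The
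six half-strands leaving it are directed alternately away from it and towards it. An
outgoing half-strand keeps its direction at transmitting vertices, but it ends in an
inward leg, so it meets a sink. The strand crossing it there meets neither of the
other two strands of the triangle, since a sink is not a corner of any triangle.

We have found three distinct new strands, and there are only six strands in all.
Each new strand stays in the two sectors beside its outgoing half-strand, so no two
of them cross. This is a benzene configuration.
\end{proof}

The move classes are therefore the four rotations of $\{B,\overline B\}$ and the
square move classes of triangle-free configurations. All members of a class have the
same forks, which we call the \emph{forks} of the corresponding element of $\B^*$.
The identity in the next lemma is an instance of the known benzene relation and is
displayed in \cite{BCG}. We include its verification.

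\begin{lemma}\label{lem:benzene}
We have $\mathbf B-\mathbf B^\circ=\overline{\mathbf B}-\overline{\mathbf B}{}^\circ$,
and $a(w;B^\circ)\le a(w;B)$ for every word $w$.
\end{lemma}

\begin{proof}
In a labeling, let $p,q,s$ be the labels of legs $2,6,10$, and let
$\alpha,\beta,\gamma$ be the labels missing from legs $\{3,4,5\}$, $\{7,8,9\}$,
$\{11,12,1\}$. At a transmitting vertex, the same two distinct labels enter and
leave. So $\alpha\beta\gamma$ is a rearrangement of $pqs$. Up to renaming labels and
threefold rotation, the counts are as follows.
\[
\begin{array}{c|c|ccc|cccc}
pqs&111&112&112&112&123&123&123&123\\
\alpha\beta\gamma&111&112&121&211&123&231&312&132\\\hline
a(w;B)&3&2&1&0&1&0&1&1\\
a(w;B^\circ)&1&1&0&0&1&0&0&0
\end{array}
\]
The reflection taking $B$ to $\overline B$ exchanges $p$ with $q$ and $\beta$ with
$\gamma$. It swaps the second case with the third and the fifth with the sixth, and
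fixes the others. Hence it preserves $a(w;B)-a(w;B^\circ)$.
\end{proof}

If $W$ is a benzene basis web, then $W^\circ$ is a basis web from another class, so
the inequality in Lemma~\ref{lem:benzene} gives $w(W^\circ)>w(W)$. Subtracting
$\mathbf W^\circ$ thus changes neither the word nor its coefficient. Also, $W^\circ$
has every fork of $W$. Theorem~\ref{thm:sl4} and the two lemmas now yield the
following properties.
\begin{enumerate}
\item[(P1)] The word of $X^*$ is $w=w(X)^t$, and $\sign(w)X^*(e_w)=1$.
\item[(P2)] Each $F\in\B^*$ is skew at its forks. Its forks at positions $i<12$ are
the ascents of $w(F)$.
\item[(P3)] Rotations and reflections permute $\B^*$ up to sign, carrying forks to
forks.
\item[(P4)] Each $F\in\B^*$ has a fork among any three consecutive positions.
\end{enumerate}
For (P4), rotate the positions to $1,2,3$. A lattice word with no ascent there begins
with $1111$, but $w(F)$ uses each letter only three times.

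For $g\in\W_3$, put $\supp(g)=\{F\in\B^*:\langle F,g\rangle\neq0\}$, and let
$\supp_i(g)$ consist of those $F\in\supp(g)$ with a fork at $i$. We first make the
usual comparison of webs with standard monomials (cf.\ \cite{RT}).

\begin{lemma}\label{lem:diag}
We have $\langle X^*,\mathbf X\rangle=\sign(X)$, and $w(F)\le w(X)^t$ for all
$F\in\supp(\mathbf X)$.
\end{lemma}

\begin{proof}
For a $3\times4$ tableau $u$, the form $\Delta_{u^t}$ is the product of the Pl\"ucker
coordinates given by the columns of $u$. Its word is $u$, and $\Delta_{u^t}(e_u)=1$.
These forms are therefore a basis of $\W_3$, and
\[\mathbf X=\sign(X)\Delta_{w(X)^t}+\sum_{u>w(X)}c_u\Delta_{u^t}.\]
In the sum, $u^t<w(X)^t$. If $w(F)\ge w(X)^t$, then \eqref{eq:pair} shows that $F$
pairs to zero with the sum. It pairs with the first term to $0$ if the inequality is
strict, and to $\sign(X)$ if $F=X^*$, by (P1).
\end{proof}

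We come to the key step. Write $f\equiv f'$ if $f-f'$ is alternating in
$v_1,v_2,v_3$. This relation is preserved by $\eps_2$. By (P2), the elements of
$\B^*$ with a fork at $1$ but not at $2$ are those with words $121u$. Those with a
fork at $2$ but not at $1$ have words $112u$. The \emph{dual Knuth move}
$121u\mapsto112u$ is a bijection between these two sets.

\begin{lemma}\label{lem:exchange}
If $F,F'\in\B^*$ have words $121u$ and $112u$, then $\eps_2F\equiv\pm F'$.
\end{lemma}

\begin{proof}
It is enough to show that $\eps_2F\equiv\pm F'$ for \emph{some} $F'\in\B^*$. Indeed,
forms that are skew at $1$ vanish on words beginning with $11$. We then get
$F'(e_1,e_1,e_c,\dots)=\pm F(e_1,e_c,e_1,\dots)$, which forces $w(F')=112u$.

\begin{figure}[h]
\begin{tikzpicture}
\begin{scope}
\coordinate (v) at (.5,1.3); \coordinate (w) at (1.5,.7);
\draw[dir] (0,2)--(v); \draw[dir] (1,2)--(v); \draw[dir] (0,0)--(v);
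\draw[dir] (w)--(v); \draw[dir] (2,2)--(w); \draw[dir] (2,0)--(w);
\draw[dir] (w)--(1,0);
\fill (v) circle (1.5pt) node[left] {$P$};
\fill (w) circle (1.5pt) node[right] {$Q$};
\foreach \x/\a/\b in {0/1/x,1/2/y,2/3/z}
 {\node[above] at (\x,2) {$\a$}; \node[below] at (\x,0) {$\b$};}
\node at (-.9,1) {$G$};
\end{scope}
\node at (3.3,1) {$\longmapsto$};
\begin{scope}[xshift=4.6cm]
\coordinate (v) at (1.5,1.3); \coordinate (w) at (.5,.7);
\draw[dir] (2,2)--(v); \draw[dir] (1,2)--(v); \draw[dir] (2,0)--(v);
\draw[dir] (w)--(v); \draw[dir] (0,2)--(w); \draw[dir] (0,0)--(w);
\draw[dir] (w)--(1,0);
\fill (v) circle (1.5pt) node[right] {$P'$};
\fill (w) circle (1.5pt) node[left] {$Q'$};
\foreach \x/\a/\b in {0/1/x,1/2/y,2/3/z}
 {\node[above] at (\x,2) {$\a$}; \node[below] at (\x,0) {$\b$};}
\node at (2.9,1) {$G'$};
\end{scope}
\end{tikzpicture}
\caption{The flip. In $G$, legs $1,2$ meet at a sink $P$, adjacent to a transmitting
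vertex $Q$ on leg $3$. In $G'$ this piece is replaced by its mirror
image.}\label{fig:flip}
\end{figure}

\emph{Two local identities.} Suppose a form $\psi$ is skew in its second and third
arguments, and write $\psi_{ijk}=\psi(v_i,v_j,v_k,v_4,\dots,v_{12})$. Then
$\psi_{123}-\psi_{213}+\psi_{312}\equiv0$, and so
\begin{equation}\label{eq:local}
\eps_2\eps_1\psi_{123}=2\psi_{123}-\psi_{213}+\psi_{312}\equiv\psi_{123},
\qquad
\eps_2\psi_{312}=\psi_{312}-\psi_{213}\equiv-\psi_{123}.
\end{equation}
Consider the \emph{flip} of Figure~\ref{fig:flip}, with vectors $x,z$ and a covector
$y$ on the lower edges. The left-hand piece is the tensor
\[\pm\bigl(y(v_3)\det(v_1,v_2,x,z)-y(z)\det(v_1,v_2,x,v_3)\bigr),\]
whose second term is alternating in $v_1,v_2,v_3$. Let $\psi_{ijk}$ be the
contraction of $y(v_i)\det(v_j,v_k,x,z)$ with the rest of $G$. Then
$\mathbf G\equiv\pm\psi_{312}$, and likewise $\mathbf G'\equiv\pm\psi_{123}$. Hence
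$\eps_2\mathbf G\equiv\pm\mathbf G'$ for a flip.

Let $\ell_i$ denote the strand of $G$ starting at leg $i$, and name the strands of
$G'$ by their unchanged parts. The flip removes the crossing $Q$ of $\ell_1$ and
$\ell_3$, and creates a crossing $Q'$ of $\ell_2$ and $\ell_3$. All other pairs cross
as before.

\emph{The benzene case.} Here one sink carries legs $12,1,2$. By
Lemma~\ref{lem:benzene}, we may write $F=\mathbf G-\mathbf G^\circ$, where the corner
of $G$ carrying leg $3$ is adjacent to this sink. Then $\mathbf G^\circ\equiv0$, and
$G$ can be flipped. The flip destroys the only triangle. It creates none, because
$\ell_2$ crosses only $\ell_1$ in $G$. So we may take $F'=\mathbf G'$.

\emph{The triangle-free case.} Now $F=\mathbf G$, where no strand of $G$ crosses two
strands that cross each other. A strand joining adjacent legs cannot be crossed at
all, so $\ell_1\ne\ell_2\neq\ell_3$, and $\ell_1$ crosses $\ell_2$ at the vertex $P$
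of the fork. The strands $\ell_2$ and $\ell_3$ do not cross. If they did, no strand
could enter the region between them and the boundary arc from $2$ to $3$, and we would
have a fork at $2$. For the same reason, if $\ell_1$ crosses $\ell_3$ at a vertex
$Q$, then $Q$ carries leg $3$ and is adjacent to $P$. There are three possibilities.

(i) \emph{$\ell_1$ does not cross $\ell_3$.} Beyond $P$, the strand $\ell_1$ runs
between $\ell_2$ and $\ell_3$. A strand crossing both $\ell_2$ and $\ell_3$ would
cross $\ell_1$ too, forming a triangle with $\ell_1$ and $\ell_2$. So $H_2G$ is fully
reduced and triangle-free, and $\eps_2F\in\B^*$ by \eqref{eq:H}.

(ii) \emph{$\ell_1$ crosses $\ell_3$, and $P$ is transmitting.} Then $G=H_1G'$, where
$G'$ is fully reduced, is triangle-free, and has a fork at $2$. The first identity in
\eqref{eq:local} gives $\eps_2F\equiv\mathbf G'\in\B^*$.

(iii) \emph{$\ell_1$ crosses $\ell_3$, and $P$ is a sink.} Then $Q$ is transmitting,
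and $G$ is as in Figure~\ref{fig:flip}. Call a segment of a strand running from
$\ell_2$ to $\ell_3$ a \emph{rung}. The rungs are disjoint, and the top one is the
edge $QP$. A strand cannot cross two adjacent sides of the cell between consecutive
rungs, since that makes a triangle, nor the two sides on $\ell_2$ and $\ell_3$, since
that makes a rung. Working down from the top, every cell is therefore a square face
and every rung is an edge.

Just below the top rung, $\ell_2$ is directed upward and $\ell_3$ downward. If the
next rung points from $\ell_3$ to $\ell_2$, as the top one does, then its ends are
transmitting and these directions persist below it. Suppose that some rung points
from $\ell_2$ to $\ell_3$. The cell above the first such rung is then alternating.
The square move there reverses the previous rung and makes the previous cell
alternating. Continuing upward, we make $P$ transmitting without changing $F$, and we
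are in case (ii).

Otherwise all rungs point from $\ell_3$ to $\ell_2$, and we flip $G$. Every triangle
of $G'$ runs from $Q'$ down $\ell_3$, along a rung, and up $\ell_2$, so it is
cyclically oriented. Thus $G'$ is fully reduced. If it has no triangle, take
$F'=\mathbf G'$. If it has one, it is a benzene configuration with corner $Q'$, by
Lemma~\ref{lem:triangle}. Legs $1,2,3$ then share a sink in $(G')^\circ$, so
$F'=\mathbf G'-(\mathbf G')^\circ\equiv\mathbf G'$ works.
\end{proof}

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{enumerate}
\item If $g\in\W_3$ is skew at $i$, then $\supp_i(g)=\emptyset$, and
$|\supp_i(\eps_jg)|=|\supp_j(g)|$ for $j=i\pm1$.
\item Let $h$ be a multilinear $\SL_3$-invariant of nine vectors, and put
\[g=\Delta_{1,2,3}\,h(v_4,v_5,\dots,v_{12}),\qquad
g'=\Delta_{2,3,4}\,h(v_1,v_5,\dots,v_{12}).\]
Then $|\supp(g)|=|\supp(\eps_3g)|=|\supp(g')|$.
\end{enumerate}
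\end{lemma}

\begin{proof}
(1) The first claim is \eqref{eq:fork}. For the second, (P3) and \eqref{eq:equiv} let
us assume that $(i,j)=(1,2)$. By the first claim, elements of $\supp_1(\eps_2g)$ have
words $121u$, and elements of $\supp_2(g)$ have words $112u$. For $F$ and $F'$ as in
Lemma~\ref{lem:exchange}, equations \eqref{eq:equiv} and \eqref{eq:fork} give
\[\langle F,\eps_2g\rangle=2\langle F,g\rangle-\langle\eps_2F,g\rangle
=\pm\langle F',g\rangle .\]

(2) Cramer's rule gives $\eps_3g=\eps_1g'$. The forms $g$, $\eps_3g$, and $g'$ are
skew at $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$, respectively. By (P4), their supports are
$\supp_3(g)$, $\supp_2(\eps_3g)$, and $\supp_1(g')$. These have the same size by (1)
with $i=2$.
\end{proof}

\begin{lemma}\label{lem:euler}
A nonempty non-elliptic web $Z$ with at most twelve legs can be rotated so that one
of the following holds:
\begin{enumerate}
\item[(a)] $Z$ has a tripod on legs $1,2,3$;
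\item[(b)] $Z=H_3Y$, where $Y$ is non-elliptic and has a tripod on legs $1,2,3$;
\item[(c)] $Z=H_2Y$, where $Y$ is non-elliptic and has forks at $1$ and $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By planarity, some component $K$ has cyclically consecutive legs. If it is a tripod,
we have (a). Otherwise, for each fork of $Z$ lying in $K$, delete its vertex and its
two legs, and call the dangling third edge a \emph{double leg}. The resulting graph
$K'$ is connected. Its double legs end at black vertices, and its remaining
\emph{single} legs end at white vertices. If $K\ne Z$, one boundary face of $K'$
contains the rest of $Z$. Call every other boundary face \emph{ordinary}.

Let $d(\phi)\ge1$ count the corners of a face $\phi$ at internal vertices. As $K'$ is
trivalent, Euler's formula gives
\[
\sum_{\phi\text{ boundary}}(3-d(\phi))=6+\sum_{\phi\text{ internal}}(d(\phi)-6)\ge6 .
\]
An ordinary face with $d=1$ lies between two legs that meet. They are not single,
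since forks were deleted, so they are double and we have (b). Suppose there is no
such face. Then at least six ordinary faces have $d=2$ if $K=Z$, and at least four if
$K\ne Z$. Each lies between a single leg and a double leg. If some double leg borders
two of them, we have (c).

If not, $m$ such faces require $m$ double legs and at least $m/2$ single legs, so $K$
has at least $5m/2$ legs. This gives $Z$ at least $15$ legs if $K=Z$. It gives $Z$ at
least $10+3$ legs if $K\neq Z$, because every component has at least three. Both are
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (P1) and Lemma~\ref{lem:diag}, the first two assertions follow once we show that
$|\supp(\mathbf X)|=1$ for every $X$.

Given a non-elliptic web $Z$ with at most twelve legs, \emph{pad} it to a web $X$ with
twelve legs by inserting tripods side by side in one gap of its boundary. By
Lemma~\ref{lem:transfer}(2) and (P3), neither sliding a tripod past a leg nor rotating
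changes the size of the support. So $\nu(Z)=|\supp(\mathbf X)|$ depends only on $Z$.
We prove that $\nu(Z)=1$ by induction on the number of internal vertices of $Z$.

If $Z$ is empty, we may take $w(X)=123123123123$. Its transpose $111222333444$ is the
least lattice word, so $\nu(Z)=1$ by Lemma~\ref{lem:diag}. Otherwise apply
Lemma~\ref{lem:euler}, and place the padding after the last leg.

In case (a), the tripod can be counted as part of the padding, and induction applies.
In case (b), we have $\nu(Z)=\nu(Y)=1$ by \eqref{eq:H} and
Lemma~\ref{lem:transfer}(2). In case (c), $\mathbf X$ is skew at $2$, so (P4) gives
\[\supp(\mathbf X)=\supp_1(\mathbf X)\cup\supp_3(\mathbf X).\]
By Lemma~\ref{lem:transfer}(1), each of these two sets has at most $\nu(Y)=1$ element.
The web $X$ has no fork at $1$ or $3$, so $w(X)^t$ has ascents at both. Hence $X^*$
lies in both sets, and $\nu(Z)=1$.

Finally, $\Delta_{1,2,3}\Delta_{5,6,7}\Delta_{9,10,11}\Delta_{4,8,12}$ is $\Delta_w$
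for $w=111422243334$. This word has $pqs=123$ and $\alpha\beta\gamma=312$ in the table
of Lemma~\ref{lem:benzene}, so $\langle\mathbf B-\mathbf B^\circ,\Delta_w\rangle=1$.
This product of tripods is therefore the web dual to $\mathbf B-\mathbf B^\circ$, and
rotation gives the other three benzene cases.
\end{proof}

\begin{remark}
As in \cite{BCG}, Theorems~\ref{thm:twist} and \ref{thm:main} combine to give
$\tau(\mathbf X)=\sign(X)\sum_DC_D\fwt(D)$. The sum is over $D\in\D_{4,(1^{12})}$, and
$C_D$ is the coefficient of $X^*$ when $\mathbf D$ is expanded in $\B^*$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCG} E. Banaian, E. Catania, C. Gaetz, M. Moore, G. Musiker, and K. Wright,
\emph{Twists, higher dimer covers, and web duality for Grassmannian cluster algebras},
arXiv:2507.15211.
\bibitem{EMW} M. Elkin, G. Musiker, and K. Wright, \emph{Twists of $\mathrm{Gr}(3,n)$
cluster variables as double and triple dimer partition functions}, Algebr. Comb.
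\textbf{7} (2024).
\bibitem{EG} P. Enugandla and C. Gaetz, \emph{Clasped web bases from hourglass plabic
graphs}, arXiv:2512.08817.
\bibitem{Fra} C. Fraser, \emph{Webs and canonical bases in degree two}, Comb. Theory
\textbf{3} (2023).
\bibitem{FLL} C. Fraser, T. Lam, and I. Le, \emph{From dimers to webs}, Trans. Amer.
Math. Soc. \textbf{371} (2019), arXiv:1705.09424.
\bibitem{GPPSS} C. Gaetz, O. Pechenik, S. Pfannerer, J. Striker, and J. P. Swanson,
\emph{Rotation-invariant web bases from hourglass plabic graphs}, Invent. Math.,
arXiv:2306.12501.
\bibitem{HRT} M. Housley, H. M. Russell, and J. Tymoczko, \emph{The
Robinson--Schensted correspondence and $A_2$-web bases}, J. Algebraic Combin.
\textbf{42} (2015), arXiv:1307.6487.
\bibitem{KK} M. Khovanov and G. Kuperberg, \emph{Web bases for $\mathfrak{sl}(3)$ are
not dual canonical}, Pacific J. Math. \textbf{188} (1999).
\bibitem{Kup} G. Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math.
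Phys. \textbf{180} (1996).
\bibitem{MS} B. R. Marsh and J. S. Scott, \emph{Twists of Pl\"ucker coordinates as
dimer partition functions}, Comm. Math. Phys. \textbf{341} (2016).
\bibitem{RT} H. M. Russell and J. Tymoczko, \emph{The transition matrix between the
Specht and $\mathfrak{sl}_3$ web bases is unitriangular with respect to shadow
containment}, arXiv:2006.09491.
\bibitem{Vog} D. A. Vogan, Jr., \emph{A generalized $\tau$-invariant for the primitive
spectrum of a semisimple Lie algebra}, Math. Ann. \textbf{242} (1979).
\end{thebibliography}
\end{document}
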